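# Ratio limits and Hayman's formula for exponentials of entire series, with applications to labelled 0–1 laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be entire with nonnegative coefficients and aperiodic support, and write $e^{G(x)}=\sum f_nx^n$. Burris and Yeats proved that $f_{n-1}/f_n\to\infty$ when $G$ has finite order. We weaken the hypothesis and strengthen the conclusion. A second-moment condition implies that $f_{n-1}/f_n$ is asymptotic to the saddle point. A third-moment condition implies Hayman's asymptotic formula for $f_n$, even when $e^G$ is not Hayman-admissible. Both conditions hold for every $G$ of finite order and allow arbitrarily fast growth. The constant in the first is optimal within a factor $e$, and the order of magnitude in the second is optimal.

## 1. Introduction

Throughout,
$$G(x)=\sum_{k\ge1}g_kx^k\ \text{ is entire},\qquad g_k\ge0,\qquad \gcd\{k:g_k>0\}=1,$$
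and $F=e^G=\sum f_nx^n$. Thus $f_n>0$ for large $n$. Entireness is necessary for $f_{n-1}/f_n\to\infty$. Put
$$\kappa_j(r)=\sum_k k^jg_kr^k .$$
For real $x>0$, define the saddle point $r_x>0$ by $\kappa_1(r_x)=x$. Then $r_x\to\infty$ as $x\to\infty$.

Let $\mathbb P_n$ be the probability measure on sequences $(X_k)$ of nonnegative integers with $\sum kX_k=n$ that has weights $f_n^{-1}\prod_k g_k^{X_k}/X_k!$.

A class of finite relational structures is *adequate* if it is closed under disjoint unions and extraction of components. If it has $k!\,g_k$ connected labelled members of size $k$, then $\mathbb P_n$ is the law of the component counts of a uniform labelled member of size $n$. Compton [4, 5] proved that such a class has a labelled 0–1 law, first-order or monadic second-order, if and only if $f_{n-k}/f_n\to\infty$ whenever $g_k>0$.

### Previous results

* Hayman [7] proved formulas (3) and (4) below, and $f_{n-1}/f_n\sim r_n$, when $F$ is *admissible*. This covers polynomial $G$. Further criteria for admissibility of $e^G$ are given by Cantón, Fernández, Fernández and Maciá [2]; see also [8, §4.3].
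* Burris and Yeats [1] answered Compton's request for an easily verifiable condition. They proved that $f_{n-1}/f_n\to\infty$ if $g_k=O(k^{\theta k}/k!)$ for some $\theta\in(0,1)$, that is, if $G$ has finite order. They also showed that no weaker hypothesis consisting only of an upper bound on $g_k$ suffices.
* For $G$ of finite order, Maciá [9, Corollary 5.1] proved a central limit theorem for the distributions $(f_nr^n/F(r))_{n\ge0}$ as $r\to\infty$. This does not determine individual coefficients or their ratios.

Finite order does not imply admissibility. For $G=x+e^{x^2}-1$ we have $F(-r)/F(r)=e^{-2r}$, whereas admissibility requires this quotient to be $o(\kappa_2(r)^{-1/2})$. To my knowledge, neither the asymptotics of $f_n$ nor those of $f_{n-1}/f_n$ were known under the Burris–Yeats hypothesis alone.

### New results

**Theorem 1.** Suppose that
$$\limsup_{r\to\infty}\frac{\kappa_2(r)}{\kappa_1(r)^2}<\frac14. \tag{1}$$
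Then
$$f_{n-1}/f_n\sim r_n .$$
Moreover, $X_d/(g_dr_n^d)\to1$ in $\mathbb P_n$-probability for each $d$ with $g_d>0$. In particular, an adequate class satisfying (1) has a labelled monadic second-order 0–1 law.

When the limit in (1) is zero, $F$ is a *clan* in the terminology of [3].

**Theorem 2.** Suppose that
$$\frac{\kappa_3(r)^2}{\kappa_2(r)^3}=o\!\left(\frac1{\log\log\kappa_2(r)}\right)\qquad(r\to\infty). \tag{2}$$
Then, uniformly in $m\ge0$ as $r\to\infty$,
$$\frac{f_mr^m}{F(r)}=\frac1{\sqrt{2\pi\kappa_2(r)}}\left(\exp\left(-\frac{(m-\kappa_1(r))^2}{2\kappa_2(r)}\right)+o(1)\right). \tag{3}$$
In particular,
$$f_n\sim\frac{F(r_n)}{r_n^n\sqrt{2\pi\kappa_2(r_n)}}. \tag{4}$$

Condition (2) implies (1), with limit zero, because $d\sqrt{\kappa_2}/d\kappa_1=\kappa_3/(2\kappa_2^{3/2})$. Both conditions involve $G$ only on the positive real axis.

**Theorem 3 (sharpness).**

(a) There is an adequate class of forests with $G$ entire, $g_1=1$ and $\limsup\kappa_2/\kappa_1^2\le e/4$, for which $f_n\ge f_{n-1}$ infinitely often. It has no labelled first-order 0–1 law.

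(b) There is a $G$ satisfying (2) with $O$ in place of $o$, for which the left side of (4) divided by the right side is unbounded.

The best constant in (1) therefore lies in $[1/4,e/4]$. We do not determine it.

**Corollary 4.** Condition (2), and hence (1), holds in each of the following cases.

(a) $\log G(\lambda r)=O(G(r)^\gamma)$ for some $\lambda>1$ and $\gamma<1/2$. This includes every $G$ of finite order.

(b) For large $k$ we have $g_k=b_k\varepsilon_k^k$, where $0<\varepsilon_k\downarrow0$ and $k^{-\alpha}\ll b_k\ll k^A$ for some $\alpha<1$ and some $A$. This includes every positive sequence with $g_k^{1/k}\downarrow0$, however slowly.

Condition (1) holds in each of the following cases.

(c) $\log G(\lambda r)=O(G(r))$ for some $\lambda>1$.

(d) $1/k!\le g_k\ll(\log k)^{-k}$ for large $k$.

(e) The largest component has size $o(n)$ in $\mathbb P_n$-probability.

By (d), for a class with connected members of all large sizes, the Burris–Yeats bound $k!/k^{\epsilon k}$ on their number can be relaxed to $k!/(\log k)^k$. By (e), for entire $G$ the absence of a giant component already implies the 0–1 law.

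**Corollary 5.** If $g_k=O(k^{\theta k}/k!)$ with $0<\theta<1$, then (4) holds and
$$\frac{f_{n-1}}{f_n}\sim r_n\ge(1-o(1))\,e^{-\theta}\left(\frac{\log n}{1-\theta}\right)^{1-\theta}.$$
Asymptotic equality holds for $g_k=k^{\theta k}/k!$.

The proofs use the classical representation of $\mathbb P_n$ by conditioned Poisson variables, and size-biased ordering by exponential clocks; see [10]. Section 3 studies level sets of a characteristic function by subadditivity, a device familiar from Halász [6]. Theorem 3(a) refines the optimality construction of [1].

Implied constants may depend on $G$. Auxiliary notation is local to each section unless stated otherwise.

## 2. Proof of Theorem 1

We first bound $f_n$ from below. We then build a random structure in continuous time and show that conditioning on its final size hardly changes its size at earlier times. An exchange argument finishes the proof.

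Put
$$s(x)=\log r_x,\qquad a(x)=G(r_x),\qquad q(x)=\frac{\kappa_2(r_x)}x,\qquad \Phi(x)=a(x)-xs(x).$$
Then $a(x)\le x$ and $q\ge1$. The function $q$ is nondecreasing, since $\kappa_2^2\le\kappa_1\kappa_3$. Differentiation gives
$$s'(x)=\frac1{xq(x)}\le\frac1x,\qquad a'(x)=xs'(x)\le1,\qquad \Phi'(x)=-s(x). \tag{5}$$
In particular, $r_{n+1}\sim r_n$. Also $f_n\le e^{\Phi(n)}$, because $f_nr_n^n\le F(r_n)$.

By (1), we can fix $c<1/4$ and a positive integer $n_0$ such that $q(x)\le cx$ for $x\ge n_0$ and $f_n>0$ for $n\ge n_0$. Set
$$\delta=2\sqrt c<1,\qquad \beta=\frac2{1-\delta}.$$

### 2.1. A lower bound

**Lemma 6.** There are numbers $t_m\in[s(m),s(\beta m)]$ for $m>n_0$, and a constant $h>0$, such that
$$f_n\ge h_n:=h\exp\Big(-\sum_{n_0<m\le n}t_m\Big)\qquad(n\ge n_0).$$
The nonnegative quantity $\Lambda(n)=\Phi(n)-\log h_n$ satisfies
$$\Lambda(n)=o(n),\qquad \sum_n n^{-3/2}\sqrt{\Lambda(n)}<\infty. \tag{6}$$
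In particular, $\log f_n=\Phi(n)+o(n)$.

*Proof.* For $n\ge n_0$ let
$$\delta_n=\sqrt{2q(2n)/n}\le\delta,\qquad y_n=(1+\delta_n)n\le 2n.$$
Markov's inequality gives
$$\sum_{k\le\delta_nn}kg_kr_{y_n}^k\ge y_n\Big(1-\frac{q(y_n)}{\delta_nn}\Big)\ge(1+\delta_n)\Big(1-\frac{\delta_n}2\Big)n\ge n. \tag{7}$$
Define
$$t_m=\max\{s(y_n):\ n\ge m,\ (1-\delta_n)n<m\}.$$
The index $n=m$ is allowed, and every allowed index satisfies $2n<\beta m$. Hence $s(m)\le t_m\le s(\beta m)$.

Choose $h$ so that $h_n\le f_n$ for $n_0\le n\le\beta n_0$. If $n>\beta n_0$ and $k\le\delta_nn$, then $n-k>n_0$, and $t_m\ge s(y_n)$ for $n-k<m\le n$. Thus $h_{n-k}\ge h_nr_{y_n}^k$. The identity $F'=G'F$, induction and (7) now give
$$nf_n=\sum_{k\le n}kg_kf_{n-k}\ge h_n\sum_{k\le\delta_nn}kg_kr_{y_n}^k\ge nh_n.$$

It remains to prove (6). We have
$$\Lambda(m)-\Lambda(m-1)=t_m-\int_{m-1}^ms(y)\,dy\ge0.$$
If $n$ attains the maximum defining $t_m$, then (5) gives
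$$t_m-s(m)\le\frac1{q(m)}\log\frac{1+\delta_n}{1-\delta_n}\ll\frac{\sqrt{q(\beta m)/m}}{q(m)}.$$
Also $s(m)-s(m-1)\le1/((m-1)q(m-1))$. Put $q_i=q(2^i)$ and fix an integer $b$ with $2^b\ge2\beta$. For large $i$ and $2^i<m\le2^{i+1}$ we obtain
$$\Lambda(m)-\Lambda(m-1)\ll\eta_i:=\frac{\sqrt{2^{-i}q_{i+b}}}{q_i}.$$

We claim that $\sum_i\sqrt{\eta_i}<\infty$. If $q_{i+b}\le2^{i/2}$, then $\eta_i\le2^{-i/4}$. List the remaining positive indices as $i_1<i_2<\cdots$. For $l>b$ we have $i_l\ge i_{l-b}+b$, so
$$q_{i_l}\ge q_{i_{l-b}+b}>2^{(l-b)/2}.$$
Since $q(x)\le cx$ gives $\eta_i\ll1/q_i$, the claim follows.

Finally, $\Lambda(2^j)\ll1+\sum_{i<j}2^i\eta_i$. Therefore
$$\sum_j\sqrt{2^{-j}\Lambda(2^j)}\ll1+\sum_i\sqrt{\eta_i}\sum_{j>i}2^{(i-j)/2}<\infty.$$
As $\Lambda$ is nondecreasing, this proves (6). ∎

### 2.2. The conditioned process

For each $k$, let components of size $k$ be born at the points of a Poisson process on $\mathbb R$ with intensity $kg_ke^{ku}\,du$, independently for different $k$. The number of size $k$ born by time $u$ is Poisson with mean $g_ke^{ku}$. If $S(u)$ is the total size of the components born by time $u$, then
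$$\mathbb P(S(u)=m)=f_me^{mu}/F(e^u). \tag{8}$$
Conditioned on $S(s(n))=n$, the component counts at time $s(n)$ have law $\mathbb P_n$. We also write $\mathbb P_n$ for the law of the conditioned process.

Let $\tau_1<\dots<\tau_J$ be the birth times up to $s(n)$, and let $k_1,\dots,k_J$ be the corresponding sizes. Put $z_i=k_1+\dots+k_i$ and $\tau_{J+1}=s(n)$. Under $\mathbb P_n$ their joint density is
$$\frac1{f_n}\prod_{i=1}^Jk_ig_{k_i}e^{-k_i(s(n)-\tau_i)}
=\Big(\frac1{f_n}\prod_{i=1}^J\frac{k_ig_{k_i}}{z_i}\Big)\prod_{i=1}^Jz_ie^{-z_i(\tau_{i+1}-\tau_i)}.$$
Give a step from $v$ to $m>v$ the weight $(m-v)g_{m-v}/m$, and give a path the product of the weights of its steps. The density formula has two consequences:

* The path $0<z_1<\dots<z_J=n$ has probability equal to its weight divided by $f_n$.
* Given the path, the gaps $\tau_{i+1}-\tau_i$ are independent exponential variables with rates $z_i$.

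The total weight of the $j$-step paths from $0$ to $v$ is $f_{v,j}:=[x^v]G(x)^j/j!$, since $vf_{v,j}=\sum_kkg_kf_{v-k,j-1}$.

Define
$$N(x)=\#\{i\ge1:z_i\le x\},$$
and, for integers $x\ge n_0$,
$$D(x)=2\sqrt{x(\Lambda(x)+2\log x)}.$$
By (6), $D(x)=o(x)$ and $\sum_xD(x)/x^2<\infty$.

**Lemma 7.** Uniformly for integers $n\ge x$, with $x$ sufficiently large,
$$\mathbb P_n\big(|N(x)-a(x)|>D(x)\big)\ll x^{-2}.$$

*Proof.* We first show that, uniformly for $0\le v\le x$,
$$\sum_{m>x}\frac{(m-v)g_{m-v}}{mf_m}\ll\frac{r_x^{v-x}}{h_x}. \tag{9}$$
Consider a block $M<m\le2M$, where $M=2^lx$ and $l\ge0$. Put $y=2\beta M$. Since $s'(z)\ge1/(cz^2)$ for $z\ge n_0$, for $x<i\le2M$ we have
$$s(y)-t_i\ge s(y)-s(\beta i)\ge\frac1{c\beta}\Big(\frac1i-\frac1{2M}\Big)\ge0.$$
So, for $m$ in the block,
$$f_mr_y^{m-v}\ge h_xr_y^{x-v}\exp\sum_{x<i\le m}(s(y)-t_i)\gg h_xr_x^{x-v}\,2^{l/(c\beta)}.$$
On the other hand,
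$$\sum_{M<m\le2M}\frac{(m-v)g_{m-v}r_y^{m-v}}m\le\frac{\kappa_1(r_y)}M=2\beta.$$
The block therefore contributes $O(2^{-l/(c\beta)}r_x^{v-x}/h_x)$. Summing over $l$ proves (9).

Suppose $x<n$, and decompose a path at its step from some $v\le x$ to some $m>x$. The paths from $m$ to $n$ have total weight at most $f_n/f_m$, since the paths from $0$ to $n$ through $m$ have total weight at most $f_n$. Hence (9) gives
$$\mathbb P_n(N(x)=j)\ll\frac1{h_xr_x^x}\sum_{v\le x}f_{v,j}r_x^v\le e^{\Lambda(x)}\,e^{-a(x)}\frac{a(x)^j}{j!}.$$
The same bound holds for $x=n$, when the probability is $f_{n,j}/f_n$.

A Poisson variable of mean $a$ differs from $a$ by more than $D$ with probability at most $2\exp(-D^2/(2(a+D)))$. Here $a(x),D(x)\le x$, so this is at most $2e^{-\Lambda(x)}x^{-2}$. ∎

**Lemma 8.** Fix $\epsilon>0$ and let $I_u$ be the set of integers $m\ge1$ with $|s(m)-u|\le\epsilon$. Then
$$\lim_{u\to\infty}\limsup_{n\to\infty}\mathbb P_n(S(u)\notin I_u)=0.$$

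*Proof.* For an integer $x<n$, let $T_x$ be the first time that $S$ exceeds $x$. Given the path, $s(n)-T_x$ has mean $\sum_{z_i>x}1/z_i$ and variance $\sum_{z_i>x}z_i^{-2}\le1/x$.

Put $E(y)=N(y)-a(y)$. By (5) and integration by parts,
$$\sum_{z_i>x}\frac1{z_i}-(s(n)-s(x))=\frac{E(n)}n-\frac{E(x)}x+\int_x^n\frac{E(y)}{y^2}\,dy. \tag{10}$$
By Lemma 7 and a union bound, with probability $1-O(1/x)$ we have $|E(y)|\le D(\lfloor y\rfloor)+1$ throughout $[x,n]$. On this event, (10) is $o(1)$ as $x\to\infty$, uniformly in $n>x$. Chebyshev's inequality then shows that $T_x-s(x)\to0$ in probability, uniformly in $n>x$.

Apply this to $x_\pm=\lfloor\kappa_1(e^{u\pm\epsilon})\rfloor$, for which $s(x_\pm)=u\pm\epsilon+o(1)$. With probability tending to one, $T_{x_-}<u<T_{x_+}$. Then $x_-<S(u)\le x_+$, so $S(u)\in I_u$. ∎

### 2.3. The exchange argument

Fix $d$ with $g_d>0$, fix $\gamma\in(0,1)$, and take $\epsilon=\gamma/(16d)$ in Lemma 8. Let $p(m)$ denote the unconditioned probability (8). For $m\in I_u$ put $j=j(m)=\lfloor\epsilon m/d\rfloor$.

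By (5), $|s(y)-u|\le3\epsilon$ whenever $|y-m|\le jd$. So Lemma 6 gives, for all sufficiently large $u$ and all $m\in I_u$,
$$\log\frac{p(m)}{p(m\mp jd)}=\int_m^{m\mp jd}(s(y)-u)\,dy+o(m)\le4\epsilon jd=\frac{\gamma j}4. \tag{11}$$

Fix such a $u$. Let $Y$ count the components of size $d$ born in $(u,s(n)]$. Before conditioning, $Y$ is Poisson with mean $\nu=g_d(r_n^d-e^{ud})$, and $\nu\to\infty$. Write $\pi(\cdot)$ for its mass function. As $I_u$ is finite, for all large $n$ and all $m\in I_u$,
$$\frac{\pi(y)}{\pi(y+j)}\le e^{-\gamma j/2}\quad(y\le e^{-\gamma}\nu),\qquad
\frac{\pi(y)}{\pi(y-j)}\le e^{-\gamma j/2}\quad(y\ge e^{\gamma}\nu). \tag{12}$$

Before conditioning, $S(s(n))=S(u)+dY+W$, where $S(u)$, $Y$ and the remaining size $W$ are independent. Replacing $(m,y)$ by $(m\mp jd,y\pm j)$ preserves $m+dy$. Hence, in the two ranges of (12), with the upper and lower signs respectively,
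$$\mathbb P_n(S(u)=m,\,Y=y)\le e^{-\gamma j/4}\,\mathbb P_n(S(u)=m\mp jd,\,Y=y\pm j).$$
Summing over $y$ and then over $m$ gives
$$\mathbb P_n\big(S(u)\in I_u,\ Y/\nu\notin(e^{-\gamma},e^\gamma)\big)\le2\sum_{m\in I_u}e^{-\gamma j(m)/4}.$$
The right side tends to zero as $u\to\infty$.

For fixed $u$ we have $\nu\sim g_dr_n^d$, and $0\le X_d-Y\le\max I_u$ on the event $S(u)\in I_u$. Let $n\to\infty$ and then $u\to\infty$, using Lemma 8. Since $\gamma$ was arbitrary, $X_d/(g_dr_n^d)\to1$ in probability.

Finally, the definition of $\mathbb P_n$ gives
$$y\,f_n\,\mathbb P_n(X_d=y)=g_df_{n-d}\,\mathbb P_{n-d}(X_d=y-1).$$
Sum over the $y$ with $|y/(g_dr_n^d)-1|\le\gamma$. On each side the probabilities sum to $1-o(1)$, because $r_{n-d}\sim r_n$. Letting $\gamma\to0$ gives $f_{n-d}/f_n\sim r_n^d$.

The integers $d$ for which this last relation holds form a subgroup of $\mathbb Z$, again because $r_{n+1}\sim r_n$. This subgroup contains the support of $(g_k)$, so it contains $1$. The 0–1 law follows from Compton's theorem. ∎

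## 3. Proof of Theorem 2

Put
$$\sigma(r)=\sqrt{\kappa_2(r)},\qquad L(r)=\frac{\kappa_3(r)}{\sigma(r)^3},\qquad \psi_r(\phi)=\sum_kg_kr^k(1-\cos k\phi).$$
Then $|F(re^{i\phi})|/F(r)=e^{-\psi_r(\phi)}$, and $\psi_r$ is nondecreasing in $r$. We use the inequalities
$$y^2/2-|y|^3/6\le1-\cos y\le y^2/2. \tag{13}$$
Also, every function $\Delta(\phi)=\sum w_k(1-\cos k\phi)$ with $w_k\ge0$ satisfies
$$\Delta(\phi\pm\phi')\le2\Delta(\phi)+2\Delta(\phi'). \tag{14}$$

The following integral estimate replaces Hayman's pointwise decay condition.

**Lemma 9.** Under (2), $\displaystyle\int_{-\pi}^{\pi}e^{-\psi_r(\phi)/2}\,d\phi\ll\frac1{\sigma(r)}$.

*Proof.* Define $\rho_j$ by $\sigma(\rho_j)=2^j$, and set
$$\Delta_j=\psi_{\rho_j}-\psi_{\rho_{j-1}},\qquad B_j=16\sqrt{\log j},\qquad \ell_j=2^{-j}B_j.$$
Each $\Delta_j$ satisfies (14), and $\ell_{j-1}\le2\ell_j$. By (2), there is $j_0\ge2$ with $L(\rho_j)B_j\le3/4$ for $j>j_0$. For these $j$ and $|\phi|\le2\ell_j$, (13) gives
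$$\Delta_j(\phi)\ge\tfrac38(2^j\phi)^2-\tfrac16L(\rho_j)|2^j\phi|^3\ge\tfrac18(2^j\phi)^2. \tag{15}$$

Let $r$ be large, with $2^J\le\sigma(r)<2^{J+1}$. For $E\subseteq\{j_0+1,\dots,J\}$, let $V_E$ consist of the $\phi\in[-\pi,\pi]$ for which
$$\{j:\ j_0<j\le J,\ \Delta_j(\phi)>B_j^2/32\}=E.$$

We claim that $V_E$ can be covered by $O(2^{|E|})$ closed intervals of length $\ell_J$. Start with $O(1)$ intervals of length $\ell_{j_0}$, and pass from level $j-1$ to level $j$ as follows.

* If $j\in E$, cover each interval by two intervals of length $\ell_j$.
* If $j\notin E$, any two points $\phi,\phi'$ of $V_E$ in one interval satisfy $\Delta_j(\phi-\phi')\le B_j^2/8$, by (14). Then (15) gives $|\phi-\phi'|\le\ell_j$, so one interval of length $\ell_j$ suffices.

This proves the claim.

Next let $I$ be any closed interval of length $\ell_J$, and let $\phi_0$ minimize $\Delta_J$ on $I$. By (14) and (15), for $\phi\in I$,
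$$\psi_r(\phi)\ge\Delta_J(\phi)\ge\tfrac14\Delta_J(\phi-\phi_0)\ge\tfrac1{32}4^J(\phi-\phi_0)^2.$$
Thus $\int_Ie^{-\psi_r/4}\ll2^{-J}$.

On $V_E$ we have $\psi_r\ge\sum_{j\in E}\Delta_j\ge8\sum_{j\in E}\log j$, so $e^{-\psi_r/4}\le\prod_{j\in E}j^{-2}$. Combining these estimates,
$$\int_{-\pi}^\pi e^{-\psi_r/2}\ll2^{-J}\sum_E\prod_{j\in E}\frac2{j^2}\le2^{-J}\prod_{j\ge1}\Big(1+\frac2{j^2}\Big)\ll\frac1{\sigma(r)}.\qquad∎$$

Now fix $M>0$, and choose $r^*$ such that $ML(r)\le3/2$ for $r\ge r^*$. If $M/\sigma(r)\le|\phi|\le M/\sigma(r^*)$, choose $r'\in[r^*,r]$ with $\sigma(r')|\phi|=M$. By (13),
$$\psi_r(\phi)\ge\psi_{r'}(\phi)\ge M^2/4.$$
On $M/\sigma(r^*)\le|\phi|\le\pi$, the continuous function $\psi_1$ is positive by the gcd condition. There $\psi_r\ge r\psi_1\to\infty$ uniformly. So for large $r$, Lemma 9 gives
$$\sigma(r)\int_{M/\sigma(r)\le|\phi|\le\pi}e^{-\psi_r(\phi)}\,d\phi\ll e^{-M^2/8}, \tag{16}$$
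with a constant independent of $M$.

Define $\chi_r(t)=e^{-it\kappa_1/\sigma}F(re^{it/\sigma})/F(r)$ for $|t|\le\pi\sigma$, and $\chi_r(t)=0$ otherwise. On $|t|\le M$, Taylor's theorem gives
$$\chi_r(t)=\exp\big(-t^2/2+O(L(r)M^3)\big).$$
Together with (16), this shows that $\chi_r\to e^{-t^2/2}$ in $L^1(\mathbb R)$. By Cauchy's formula,
$$\sigma\,\frac{f_mr^m}{F(r)}=\frac1{2\pi}\int_{\mathbb R}\chi_r(t)\,e^{-it(m-\kappa_1)/\sigma}\,dt.$$
This proves (3), uniformly in $m$. Taking $r=r_n$ and $m=n$ gives (4). ∎

## 4. Proofs of the corollaries

*Proof of Corollary 4.* Polynomials satisfy (2), so assume that $G$ is transcendental. Then $G(r)$ grows faster than every power of $r$, and $G(r)=o(\kappa_1(r))$.

Call $\ell=\ell(r)\ge1$ a *cutoff* if $\sum_{k>\ell}k^3g_kr^k=O(1)$. For a cutoff, $\kappa_2\ll\ell\kappa_1$ and $\kappa_3\ll\ell\kappa_2$. So (1) holds if $\ell=o(\kappa_1)$, and (2) holds if $\ell\ll\kappa_2^\gamma$ for some $\gamma<1/2$.

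**(a) and (c).** We have
$$\sum_{k>\ell}k^3g_kr^k\le G(\lambda r)\max_{k>\ell}k^3\lambda^{-k}\ll G(\lambda r)\lambda^{-\ell/2}.$$
Thus $\ell=2\log G(\lambda r)/\log\lambda$ is a cutoff. Both assertions follow from $G=o(\kappa_1)$ and $G\le\kappa_2$. If $G$ has finite order, then $\log G(2r)$ is polynomially bounded, and hence is $O(G(r)^{1/3})$.

**(b).** Suppose the assumptions hold for $k\ge k_0$. Let $m\ge k_0$ be least with $r\varepsilon_m\le e^{-1/m}$. Then $m\to\infty$ with $r$. For $k_0\le k<m$ we have $g_kr^k\ge b_k/e$, so $\kappa_2\gg m^{3-\alpha}$. For $k\ge m$ we have $g_kr^k\ll k^Ae^{-k/m}$, so $m^{1+\eta}$ is a cutoff for every $\eta>0$. Choose $\eta$ with $2+2\eta<3-\alpha$.

**(d).** For $k>e^{r+1}$ we have $g_kr^k\ll(r/(r+1))^k\le e^{-k/(r+1)}$. So $e^{r+1}$ is a cutoff, while $\kappa_1\gg re^r$.

**(e).** For a positive integer $\ell$, define $\rho_\ell$ and $m_\ell$ by
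$$\sum_{k>\ell}g_k\rho_\ell^k=1,\qquad m_\ell=\sum_{k\le\ell}kg_k\rho_\ell^k.$$
Then $\rho_\ell\to\infty$. Take independent Poisson component counts with means $g_k\rho_\ell^k$. Their law is a mixture of the laws $\mathbb P_n$, in which $n\to\infty$ in probability as $\ell\to\infty$.

With probability at least $1/(2e)$, exactly one component is larger than $\ell$ and the others have total size at most $2m_\ell$. That component then occupies a fraction at least $\ell/(\ell+2m_\ell)$ of the total. So hypothesis (e) forces $m_\ell/\ell\to\infty$.

Fix $\epsilon>0$ and let $\ell=\lceil\epsilon\kappa_1(r)\rceil$. If $\rho_\ell\le re^{1/\ell}$, then $m_\ell\le e\kappa_1(r)\le e\ell/\epsilon$, which is impossible for large $r$. Hence $\sum_{k>\ell}g_kr^ke^{k/\ell}\le1$. Since $t^2\le e^t$ for $t\ge0$, we get $\kappa_2\le\ell\kappa_1+\ell^2$. As $\epsilon$ was arbitrary, $\kappa_2=o(\kappa_1^2)$. ∎

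*Proof of Corollary 5.* Put $\alpha=1-\theta$. Then
$$g_kr^k\ll(er/k^\alpha)^k\le\exp\big(\alpha e^{-1}(er)^{1/\alpha}\big).$$
The terms with $k>(2er)^{1/\alpha}$ contribute $O(1)$ to $\kappa_1(r)$. Therefore
$$\log\kappa_1(r)\le(1+o(1))\,\alpha e^{-1}(er)^{1/\alpha}. \tag{17}$$
So $G$ has finite order, and Theorems 1 and 2 apply. Substituting $r=r_n$ in (17) gives the stated bound. If $g_k=k^{\theta k}/k!$, the term $k=\lfloor e^{-1}(er)^{1/\alpha}\rfloor$ and Stirling's formula give asymptotic equality in (17). ∎

## 5. Proof of Theorem 3

### Part (a)

For a series $P$, write $\kappa_j^P$ for its moments and put $V_P=\kappa_2^P/(\kappa_1^P)^2$.

Let $P=x+\dots+bx^d$ be a polynomial of degree $d\ge2$ with nonnegative coefficients. Then $V_P\le d/\kappa_1^P\to0$. Formula (4) shows that $c_N=[x^N]e^P$ satisfies
$$c_N^{1/N}\sim(edb/N)^{1/d}.$$

For large $N$, let $h$ be the largest integer with $1/h!\ge c_{N-1}$. Stirling's formula gives $h\sim N/d$. Hence $2\le h\le N-3$ and $c_{N-1}\le1/h!\le Nc_{N-1}$. Put
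$$Q=P+\frac{x^N}{h!}=P+\Big(\frac xR\Big)^N,\qquad R=(h!)^{1/N}\sim\Big(\frac N{edb}\Big)^{1/d}.$$
For $R'=Re^{-1/\sqrt N}$ we have $\kappa_1^P(R')\sim N/e$. With $\lambda=(r/R)^N$,
$$V_Q(r)\le V_P(r)+\frac{N^2\lambda}{(\kappa_1^P(r)+N\lambda)^2}.$$
For $1\le r\le R'$, the last term is at most $N^2e^{-\sqrt N}$. For $r\ge R'$, the inequality $(A+B)^2\ge4AB$ gives
$$V_Q(r)\le\frac{d+N/4}{\kappa_1^P(R')}=\frac e4+o(1).$$
Thus $V_Q\le\max(V_P,e/4)+o(1)$ uniformly on $[1,\infty)$ as $N\to\infty$.

Start with $P_1=x+x^2/2$. Obtain $P_{i+1}$ from $P_i$ by this operation, with $N>\deg P_i$ so large that $R\ge i$ and the error is at most $2^{-i}$. The limit $G$ is entire. For every $i$,
$$V_G\le\max(V_{P_i},e/4)+2^{1-i}\quad\text{on }[1,\infty).$$
Hence $\limsup V_G\le e/4$. At each chosen exponent $N$,
$$f_N\ge1/h!\ge c_{N-1}=f_{N-1}.$$

A path on $N-h$ vertices with $h$ leaves attached at one end has exactly $h!$ automorphisms. Consider the forests whose components are these trees, single vertices and single edges. This adequate class has component series $G$. By Compton's theorem with $k=1$, it has no labelled first-order 0–1 law. ∎

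### Part (b)

We use $\sigma$, $L$ and $\psi_r$ from Section 3, and put $p_r(n)=f_nr^n/F(r)$. Let
$$G(x)=\sum_{j\ge0}w_j(x/R_j)^{2^j},\qquad w_j=\tfrac1{100}\log(j+2),$$
where $R_j=i$ for $J_{i-1}<j\le J_i$. The integers $-1=J_0<J_1<\cdots$ are chosen below. For any choice, $G$ is entire and $g_1>0$.

**The moment bound.** For large $r$, let $J$ be the largest $j$ with $(r/R_j)^{2^j}\ge1/e$. Then $J\to\infty$ with $r$, and $\kappa_2\ge4^Jw_J/e$. Since $(R_j)$ is nondecreasing, $(r/R_j)^{2^j}\le\exp(-2^{j-J-1})$ for $j>J$. Therefore
$$\kappa_3\le2^J\kappa_2+O(8^Jw_J)\ll2^J\kappa_2.$$
As $(\log\log t)/t$ is eventually decreasing,
$$L^2\log\log\kappa_2\ll4^J\,\frac{\log\log\kappa_2}{\kappa_2}\ll\frac{\log\log(4^Jw_J)}{w_J}\ll1.$$
This is (2) with $O$ in place of $o$. In particular, $L\to0$.

**Large point probabilities.** Take $r=i$ and $\phi_j=\pi2^{-j}$, where $J_{i-1}<j\le J_i$. Terms of degree greater than $2^j$ contribute nothing to $\psi_i(\phi_j)$. By (13),
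$$\psi_i(\phi_j)\le C_i4^{-j}+\tfrac{2\pi^2}3w_j,$$
where $C_i$ depends only on $i$ and $J_1,\dots,J_{i-1}$.

Choose $J_i>2J_{i-1}$ so large that $w_{J_i}\ge1$ and $\psi_i(\phi_j)\le8w_j$ for $J_i/2\le j\le J_i$. Then $\sigma(i)\ge2^{J_i}$, so for these $j$ the intervals $[\phi_j,\phi_j+1/\sigma(i)]$ are disjoint. By (13) and (14), $\psi_i\le16w_j+1$ on the $j$th interval. Parseval's identity gives
$$2\pi\sigma(i)\max_np_i(n)\ge2\pi\sigma(i)\sum_np_i(n)^2=\sigma(i)\int_{-\pi}^\pi e^{-2\psi_i}\ge\frac{J_i}{2e^2}(J_i+2)^{-0.32}\to\infty. \tag{18}$$

**Passing to the saddle point.** Choose $n_1$ such that $L(r)\le1$ for $r\ge r_{n_1}$. We claim that
$$\sigma(r)p_r(n)\le2\sigma(r_n)p_{r_n}(n)\qquad(n\ge n_1,\ r>0). \tag{19}$$
The function $r\mapsto p_r(n)$ is maximal at $r_n$, so (19) holds whenever $\sigma(r)\le2\sigma(r_n)$.

For $r\ge r_n$ we have $d\sigma/d\kappa_1=L/2\le1/2$. If $\sigma(r)\ge2\sigma(r_n)$, it follows that
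$$\kappa_1(r)-n\ge2(\sigma(r)-\sigma(r_n))\ge\sigma(r).$$
In this range, therefore,
$$\frac{d}{d\log r}\log\big(\sigma(r)p_r(n)\big)=\tfrac12L(r)\sigma(r)-(\kappa_1(r)-n)<0.$$
This proves (19).

For the finitely many $n<n_1$ we have $p_r(n)\ll p_r(n_1)$ when $r\ge1$. So (18) and (19) show that $\sigma(r_n)p_{r_n}(n)$ is unbounded. Up to the factor $\sqrt{2\pi}$, this is the left side of (4) divided by the right side. ∎
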